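# Rounding of the glass transition in the one-dimensional Kac XORSAT model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kac $k$-XORSAT model of Montanari and Sinton, a chain of random parity checks of range $R$. Replica calculations at $R=\infty$ predict a mosaic length that diverges at the glass transition. We determine rigorously what replaces this divergence at large finite $R$. (i) The transition is rounded over a window of width $1/R$, where the ground state entropy has an explicit scaling form. (ii) For odd $k$, the mosaic law holds up to this window, with amplitude given by a variational surface tension. (iii) Inside the window, again for odd $k$, the point-to-set correlation relaxes on the scale $R^2$, and we compute its scaling function. These results follow from one limit theorem: the dimension of the space propagated by the transfer matrix converges to a Brownian motion reflected between two walls.

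## I. Introduction

Mean field glasses have exponentially many pure states, and the corresponding complexity $\Sigma$ vanishes at an ideal glass transition. In finite dimension, the mosaic picture [1] holds that a state survives only in regions so small that its surface tension outweighs this entropy. The crossover size can be defined through point-to-set correlations [2, 3], and computed with replicas in the limit of infinite interaction range [4].

Montanari and Sinton [5] introduced a one-dimensional XORSAT model in order to test this picture at finite range $R$. They used replicas to obtain the $R\to\infty$ entropy and its Gaussian $1/R$ correction. They also found a mosaic length proportional to $R/(\gamma_{\rm s}-\gamma)$, where $\gamma$ is the constraint density and $\gamma_{\rm s}$ the mean field threshold. Their numerical data converge to this prediction slowly near $\gamma_{\rm s}$. Franz, Parisi and Ricci-Tersenghi [6] found similarly large finite range effects in a random energy chain.

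Rigorous work has mostly addressed the leading order of thermodynamic quantities, for Kac spin glasses [7] and for spatially coupled constraint satisfaction problems [8]. For coupled codes there are also heuristic finite length scaling laws for iterative decoding [9]. Much more is known about XORSAT without geometry, including its threshold [10, 11], its rank [12], and finer asymptotics [13]. These results do not describe a chain whose length grows like $R^2$ at the transition.

Field theoretic arguments suggest that a glass at finite range behaves like an Ising model in a random field [14]. In one dimension the Imry–Ma argument [15] would then cut off the mosaic length. For ferromagnets with an explicit random field, domains of size $R^2$ are established in [16], and a doubly reflected Brownian motion describes the effective field of the Ising chain [17]. To our knowledge no such description has been derived for a model with a random first order transition.

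We derive it here for the model of [5], with explicit constants. Section II defines the model and Section III states the limit theorem. Sections IV and V deduce the entropy and the point-to-set correlation, and Section VI discusses what remains open. The technical proofs are in the Appendices.

## II. Definition of the model

Fix $k\ge3$ and let $W=2R+1$. Each site $a\in\mathbb Z$ is occupied independently with probability $\gamma$. An occupied site carries a *row*, the equation $\bigoplus_{i\in r}x_i=0$, where $r$ is a uniform $k$-subset of $B_a=[a-R,a+R]$. This is the standard unfrustrated ensemble of [5].

The rows with $a\le z$ and those with $a>z$ can share only the $2R$ variables of $S_z=[z-R+1,z+R]$. A *system* on $(z_1,z_2]$ consists of the rows at these sites, the variables in their ranges, and two boundary conditions. These are sets of homogeneous linear equations on $S_{z_1}$ and on $S_{z_2}$, independent of the rows. An end is *free* if it has no equation, and *fixed* if all its variables are pinned to zero. Conditioning on the rows outside an interval induces such boundary conditions on it.

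Let $Z$ be the solution space. A variable is *frozen* if it vanishes on $Z$, and $f_a$ is the frozen fraction of $B_a$. A *dependency* is a set of equations summing to zero, and a row is *redundant* if it belongs to one. If $N$ is the dimension of the space of dependencies, then
$$\dim Z=\#\text{variables}-\#\text{equations}+N .$$

As in [5], the entropy density $\phi_R(\gamma)$ is the limit of $\mathbb E\dim Z/(z_2-z_1)$ for long systems. The point-to-set correlation $G(L)$ is the probability that $x_0$ is frozen when all variables outside $[-L,L]$ are pinned. It is non-increasing in $L$. The mosaic length is
$$L_{\rm s}=\min\{L:\ G(L)\le1/2\},$$
which is $R\ell_{\rm s}$ in the notation of [5].

**Mean field constants.** With variables pinned at rate $h$, the mean field potential is
$$\Phi(\gamma,h;u)=e^{-h-y}-g_\gamma(y),\qquad y=k\gamma u^{k-1},\qquad g_\gamma(y)=\gamma-y+(k-1)\gamma u^k .$$
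We use the following standard facts [10, 11]. At the threshold $\gamma_{\rm s}<1$, the function $\Phi(\gamma_{\rm s},0;\cdot)$ has exactly two maximizers, both with value $1-\gamma_{\rm s}$. They are $0$ and the largest root $\varphi$ of $u=1-e^{-y}$. Moreover $\gamma_{\rm s}\approx0.9179$ for $k=3$ and $0.9768$ for $k=4$.

Put $\omega=k\gamma_{\rm s}\varphi^{k-1}$. Equality of the two maxima reads $k=\omega+\omega^2/(e^\omega-1-\omega)$. The right side increases with $\omega$. Its second term decreases, and is below $1$ at $\omega=2$ and below $1/3$ at $\omega=4$. Hence $\omega>k-1$, and $\gamma_{\rm s}>\omega/k>0.9$ for $k\ge5$. For every $k\geq 3$ we therefore have
$$\gamma_{\rm s}>0.9,\qquad \varphi>0.86,\qquad b:=k(k-1)\gamma_{\rm s}e^{-\omega}<1. \tag{1}$$

Let $J$ be the indicator of $[-\frac12,\frac12]$, and $V(y)=1-\gamma_{\rm s}-e^{-y}+g_{\gamma_{\rm s}}(y)$. Then $V\ge0$, with zeros only at $0$ and $\omega$. For a profile $y:\mathbb R\to[0,k]\cup\{\infty\}$ define
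$$\mathcal E(y)=\int_{y<\infty}V(y)+\int_{\mathbb R}\big(J*e^{-y}-e^{-J*y}\big).$$
The *surface tension* $\sigma$ is the infimum of $\mathcal E$ over finite profiles equal to $\omega$ near $-\infty$ and to $0$ near $+\infty$. The *wall tension* $\tau$ is the infimum over profiles that are infinite exactly on $(-\infty,0)$ and equal to $\omega$ near $+\infty$. Finally, let
$$s^2=\gamma_{\rm s}\varphi^k(1-\gamma_{\rm s}\varphi^k)-(1-\varphi)(\omega-\varphi). \tag{2}$$
We shall see that $\sigma>0$ and $s^2>0$. For $k=3$, Eq. (2) gives $s^2\approx0.085$.

**Conventions.** Limits are taken as $R\to\infty$ with $\gamma\to\gamma_{\rm s}$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $\exp(-W^c)$ for some $c>0$. We write $M=\lceil\log^2W\rceil$, and $D$ denotes any integer sequence with
$$D\to\infty,\qquad D\le M,\qquad D\,|\gamma-\gamma_{\rm s}|\to0. \tag{3}$$

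## III. The boundary field

Consider the system on $(0,z]$ with free right end. Let $N(z)$ be the dimension of its dependency space, and $p(z)$ the dimension of the restriction of $Z$ to $S_z$. This restriction is the space propagated by the transfer matrix algorithm of [5]. We define the *boundary field*
$$X(z)=\tfrac12+\tau-p(z)/W .$$

Note that $p(z)$ is the dimension lost by fixing the right end. Let $\tilde c_z=1$ if some solution has $z-R$ as its rightmost nonzero variable, and $\tilde c_z=0$ otherwise. Moving a fixed right end from $z-1$ to $z$ increases $\dim Z$ by $\tilde c_z$. So for $z>W$,
$$W[X(z)-X(z-1)]=\mathbb I(z\text{ occupied})-1+\tilde c_z-[N(z)-N(z-1)]. \tag{4}$$

**Theorem 1.** *There is a sequence $\gamma_R=\gamma_{\rm s}+O(R^{-1}\log^6R)$ with the following property. Suppose that $\ell\to\infty$, $\ell\le W$, $\ell/W\to\rho$, and*
$$\varphi^k(\gamma-\gamma_R)\,\ell\to\mu\in\mathbb R .$$
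*Then $X(\lfloor x\ell W\rfloor)$ converges in law, uniformly on compact subsets of $x>0$, to*
$$\xi_x=\xi_0+\mu x+s\sqrt\rho\,\mathsf B_x+\mathcal U_x-\mathcal N_x\in[-\sigma,\sigma].$$
*Here $\mathsf B$ is a standard Brownian motion, and the non-decreasing processes $\mathcal U$ and $\mathcal N$ grow only when $\xi=-\sigma$ and $\xi=\sigma$ respectively. The starting point is $\xi_0=\sigma$ for a fixed left end, and $\xi_0=-\sigma$ for a free one. In the free case $N(\lfloor x\ell W\rfloor)/W$ converges jointly to $\mathcal N_x$.*

The proof has three parts. Solutions of small weight contribute to (4) a random walk, whose drift vanishes at $\gamma_R$ (Appendix A). The field is confined to $[-\sigma,\sigma]$ and selects the local phase (Appendix B). Large solutions appear only at the lower wall, and new dependencies only at the upper wall (Appendix C).

For $\rho=1$ we use two classical facts about $\xi$ [18, Ch. 5]. Its law converges to the density proportional to $e^{2\mu\xi/s^2}$ on $[-\sigma,\sigma]$, and
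$$\lim_{x\to\infty}\frac{\mathbb E\,\mathcal N_x}{x}=\Psi(\mu):=\frac{\mu}{1-e^{-4\sigma\mu/s^2}},\qquad\Psi(0)=\frac{s^2}{4\sigma}. \tag{5}$$

## IV. Ground state entropy

In mean field, the subtracted entropy vanishes below $\gamma_{\rm s}$ and leaves zero with slope $\varphi^k$. At finite range this corner is rounded as follows.

**Theorem 2.** *For every $k\ge3$ and $\mu\in\mathbb R$, if $\gamma=\gamma_R+\mu/(\varphi^kW)$ then*
$$\phi_R(\gamma)=1-\gamma+\frac{\Psi(\mu)+o(1)}{2R+1}.$$

*Proof.* Take free ends. Joining two adjacent systems creates between $0$ and $2R$ new independent dependencies, so
$$0\le z\,[\phi_R(\gamma)-1+\gamma]-\mathbb EN(z)\le2R .$$
Let $z=\lfloor xW^2\rfloor$ and apply Theorem 1 with $\ell=W$. Changing one site changes $N$ by at most one, so $N(z)/W$ has bounded variance. Convergence in law therefore gives $\mathbb EN(z)/W\to\mathbb E\mathcal N_x$. Thus
$$W[\phi_R(\gamma)-1+\gamma]=\mathbb E\mathcal N_x/x+O(1/x)+o(1).$$
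Let $x\to\infty$ and use (5). ∎

At $\gamma_R$ the correction is $s^2/(4\sigma W)$. It has the same order as the Gaussian correction of [5], but it depends on the surface tension, which an expansion around one homogeneous saddle point does not see.

## V. Point-to-set correlation function

A cut $z$ inside a system carries two fields. We write $X^-(z)$ for the boundary field of the part to its left, and $X^+(z)$ for the mirror quantity on its right. The sign of their sum decides the phase at $z$. The following is proved in Appendix B.

**Proposition 3.** *Fix $\varepsilon,\delta>0$, and let $z$ be at distance at least $DW$ from both ends of a system. The following hold w.o.p., uniformly in the boundary conditions.*

1. *If $X^-(z)+X^+(z)\le-\varepsilon$, then $f_z\le\delta$, and at most $\delta W$ rows in $(z-W,z]$ are redundant.*
2. *If $X^-(z)+X^+(z)\ge\varepsilon$, there is a set $P_z\subset B_z$ of at least $(\varphi-\delta)W$ variables on which each solution is constant. If $k$ is odd, then also $|f_z-\varphi|\le\delta$.*

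**Theorem 4.** *Let $k$ be odd and assume the hypotheses of Theorem 1. Let $\xi,\xi'$ be independent copies of the limit process started at $\sigma$. For every $x>0$ with $\mathbb P(\xi_x+\xi_x'=0)=0$,*
$$G(\lfloor x\ell W\rfloor)\to\mathcal G(x):=\varphi\,\mathbb P(\xi_x+\xi'_x>0).$$
*If $\ell=W$, then moreover $G(\infty)\to\varphi\,\Psi'(\mu)$.*

*Proof.* The choice $D=\lceil\log^2\ell\rceil$ satisfies (3). In the box $[-L,L]$ the fields $X^\pm(0)$ are independent. By Theorem 1 and Proposition 3, $\mathbb E_Lf_0\to\mathcal G(x)$ whenever $L\sim x\ell W$. Monotonicity in the box and translation invariance give
$$\mathbb E_{L+R}f_0\le G(L)\le\mathbb E_{L-R}f_0,$$
which proves the first claim.

Next, $G(\infty)$ lies between the values of $\mathbb Ef_0$ for free and for fixed ends. As $x\to\infty$, both limits tend to $\varphi\,\mathbb P(\xi+\xi'>0)$ under the stationary law. With $\alpha=4\sigma\mu/s^2$, this probability is $[1-(1+\alpha)e^{-\alpha}]/(1-e^{-\alpha})^2=\Psi'(\mu)$. ∎

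**Corollary 5.** *Let $k$ be odd.*

1. *If $\gamma_R-\gamma\to0$ and $R(\gamma_R-\gamma)\to+\infty$, then*
$$L_{\rm s}=(1+o(1))\,\frac{\sigma\,(2R+1)}{\varphi^k(\gamma_R-\gamma)} .$$
2. *Let $\gamma=\gamma_R+\mu/(\varphi^kW)$. If $\varphi\Psi'(\mu)<1/2$, which includes all $\mu\le0$, then*
$$L_{\rm s}=(x_\mu+o(1))\,(2R+1)^2,$$
*where $x_\mu\in(0,\infty)$ is the unique solution of $\mathcal G(x)=1/2$. If $\varphi\Psi'(\mu)>1/2$, then $L_{\rm s}=\infty$ for large $R$.*

*Proof.* For part 1, take $\ell=1/(\varphi^k(\gamma_R-\gamma))$. Then $\rho=0$ and $\xi_x=\max(\sigma-x,-\sigma)$, so $\mathcal G$ drops from $\varphi$ to $0$ at $x=\sigma$.

For part 2, take $\ell=W$. The function $\mathcal G$ is non-increasing and goes from $\varphi$ to $\varphi\Psi'(\mu)$. It is analytic on $x>0$ by the eigenfunction expansion of $\xi$, hence strictly decreasing. ∎

Part 1 proves the divergence predicted in [5]: if $R\to\infty$ first, then $\ell_{\rm s}\sim2\sigma/(\varphi^k(\gamma_{\rm s}-\gamma))$. In part 2, an infinite $L_{\rm s}$ means only that the plateau $G(\infty)$ exceeds $1/2$. The relaxation to the plateau takes place on the scale $R^2$ for every $\mu$. At $\mu=0$, for example, the cosine expansion of the law of $\xi_x$ gives
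$$\mathcal G(x)-\frac\varphi2\sim\frac{8\varphi}{\pi^2}\exp\Big(-\frac{\pi^2s^2x}{8\sigma^2}\Big),\qquad x\to\infty .$$

## VI. Discussion

The three constants have a simple reading. A domain of length $L$ has complexity $\varphi^k(\gamma_R-\gamma)L$ on average, with sample fluctuations $s\sqrt L$, and each of its walls costs $\sigma W$. The mosaic argument compares the mean with the cost of the walls. It is asymptotically exact until the fluctuations reach that cost, at $L\asymp R^2$. The step in the point-to-set function then becomes a smooth curve. This is consistent with the slow convergence near $\gamma_{\rm s}$ reported in [5].

Several questions remain open. (i) We locate the center $\gamma_R$ of the window only to within $O(R^{-1}\log^6R)$. We expect $R(\gamma_R-\gamma_{\rm s})$ to converge, but have not proved it. (ii) For even $k$ a whole domain can be flipped, so the formula for $G$ should need modification. (iii) Positive temperature and higher dimension are not treated.

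## Appendix A: Counting small solutions

Two variables are adjacent if they share a row. The components of the support of a solution of the infinite formula are again solutions. A connected solution of weight at most $M$ is called *small*.

### 1. The local limit

The formula converges locally to a tree in which each variable has ${\rm Poisson}(k\gamma_{\rm s})$ child rows, each with $k-1$ child variables. The root lies in a finite solution if and only if each child row has a child that lies in a finite solution of its own subtree. The probability of this event is the least root of $q=\exp(-k\gamma_{\rm s}(1-q)^{k-1})$, namely $1-\varphi=e^{-\omega}$.

Let $F_t$ be the set of variables that lie in no connected solution with weight at most $t$ and all degrees at most $t$. Changing one row changes $F_t$ in a bounded number of places. Hence, w.o.p., $F_t$ has density $\varphi_t+o(1)$ in any given $B_a$, where $\varphi_t\downarrow\varphi$ as $t\to\infty$. Away from the ends of a system, all frozen variables lie in $F_t$.

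Suppose that a path in the tree avoids $F_t$. Then the criterion above holds, at each of its variables, for the child rows off the path. These events are independent and have probability $e^{-\omega}$ each. Therefore
$$\mathbb P(\text{the root starts a path of $n$ steps avoiding }F_t)\le b^n. \tag{A1}$$

### 2. A gap in the weights

**Lemma A1.** *For $n\le M^4$, the expected number of connected solutions of weight $n$ through a given variable is at most $Ce^{-cn}$.*

*Proof.* Choose a spanning tree of the solution in the factor graph, with no row as a leaf. Given this tree, the probability that no other row meets the support exactly once is at most $e^{-k\gamma n(1-o(1))}$.

Give each variable a weight $w$. The expected total weight of rooted trees is at most any $v$ that satisfies $w\,e^{k\gamma r(v)}\le v$, where $r(v)=(1+v)^{k-1}-1$. For $k=3$ we may take $r(v)=2v$, since a row that meets a solution does so in exactly two variables.

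Take $v=0.18$ for $k=3$, and $v=1/(4(k-1))$ for $k\ge4$. In both cases $e^{-k\gamma(1-r(v))}<v$ for all $\gamma\ge0.9$. So $w=e^{-k\gamma+2c}$ is admissible for some $c>0$. ∎

Consequently, in a region of polynomial size, no connected solution has weight in $(M,M^4]$, and no degree exceeds $M$. This fails with probability smaller than any power of $W$, which is negligible in the rest of this Appendix.

Let $\mathcal Z(I)$ be the span of the small solutions supported in an interval $I$. Adding a small solution to a solution with small components gives components of weight at most $M^4$, hence at most $M$. So $\mathcal Z(I)$ consists exactly of the solutions in $I$ all of whose components are small. This has two consequences.

- $\dim\mathcal Z(I)$ is the number of right endpoints of small solutions in $I$.
- Adding a row or a pin $r$ replaces $\mathcal Z(I)$ by $\mathcal Z(I)\cap r^\perp$, because it merges at most $k$ components. The dimension drops by at most one, and the support loses at most $M$ variables.

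### 3. The driving walk

Let $c_a=1$ if $a-R$ is the right endpoint of a small solution, and $c_a=0$ otherwise. Define
$$Y(z)=\sum_{a=1}^z[\mathbb I(a\text{ occupied})-1+c_a],\qquad \bar\mu(\gamma)=\mathbb EY(1).$$

**Lemma A2.** *The drift $\bar\mu$ has a zero $\gamma_R=\gamma_{\rm s}+O(M^3/W)$, and $\bar\mu(\gamma)=(\varphi^k+o(1))(\gamma-\gamma_R)$. Moreover $[Y(\lfloor xW^2\rfloor)-\bar\mu xW^2]/W$ converges in law, as a process, to $s\mathsf B_x$.*

*Proof. Slope.* Add a random row $r$ at an empty site. By the two facts above, the total increment of $Y$ across that region increases by $\chi$, the indicator that $r$ is orthogonal to all small solutions. By Lemma A1, $\chi=\mathbb I(r\subset F_t)$ with probability tending to one as $W\to\infty$ and then $t\to\infty$. Russo's formula gives $\bar\mu'(\gamma)=\mathbb E\chi+o(1)=\varphi^k+o(1)$.

*Value at $\gamma_{\rm s}$.* We show that $\bar\mu(\gamma_{\rm s})=O(M^3/W)$. Pin each variable with probability $\theta$. Let $q_\theta$ be the probability that a given variable $v$, itself unpinned, lies in a small solution avoiding the pins. Applying Russo's formula to $\dim\mathcal Z(I)$ for a long interval gives
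$$\mathbb Ec_a=\int_0^1q_\theta\,d\theta+O(1/W).$$

Delete the rows through $v$. Let $u_a$ be the fraction of $B_a$ covered by no pin-avoiding small solution of the remaining formula. For $v$ to be covered, each deleted row must contain another covered variable. Conversely, choose one covering solution for each deleted row and add them to the unit vector at $v$. The result is a solution unless a chosen solution meets a further entry of these rows, which has probability $O(M/W)$. Its component at $v$ is small by the gap.

Given the remaining formula, each of its empty sites in $B_v$ independently carries a row through $v$, with probability $k\gamma/((1-\gamma)W)+O(W^{-2})$. Thus
$$q_\theta=\mathbb E\exp\Big(-\frac{k\gamma}{(1-\gamma)W}\sum_{a\in B_v\text{ empty}}u_a^{k-1}\Big)+O(M/W).$$
Both $u_a$ and the exponent depend on $O(MW)$ sites and pins, with differences $O(M/W)$. Their variances are therefore $O(M^3/W)$. Also $\mathbb E[u_a\mid a\text{ empty}]=1-(1-\theta)q_\theta+O(M/W)$. A second order expansion yields
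$$q_\theta=\exp\big(-k\gamma_{\rm s}[1-(1-\theta)q_\theta]^{k-1}\big)+O(M^3/W).$$

By local convergence and Lemma A1, $q_\theta$ tends, uniformly in $\theta$, to the least root $q^*_\theta$ of the limiting equation. The right side has slope at most $b<1$ there, so $q_\theta=q^*_\theta+O(M^3/W)$. Now put $1-\theta=e^{-h}$ and $u_h=1-e^{-h}q_\theta^*$. Since $u_h$ is a stationary point of $\Phi$, we have $\frac{d}{dh}\Phi(\gamma_{\rm s},h;u_h)=-e^{-h}q^*_\theta$. Hence $\int_0^1q^*_\theta\,d\theta=\Phi(\gamma_{\rm s},0;\varphi)=1-\gamma_{\rm s}$, as required.

*Variance.* Make a second formula by keeping each site with probability $\theta$ and resampling it otherwise. Differentiate the covariance of the two copies of $Y(z)$ with respect to $\theta$. For $z=\lfloor W^{3/2}\rfloor$ this gives
$$\frac{{\rm Var}\,Y(z)}z=\int_0^1\mathbb E\big[\gamma\,\mathbb E_r(\chi\chi')-\gamma^2\,\mathbb E_r\chi\;\mathbb E_r\chi'\big]d\theta+o(1)\ \to\ \gamma_{\rm s}\int_0^1Q_\theta^k\,d\theta-\gamma_{\rm s}^2\varphi^{2k}.$$
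Here $Q_\theta$ is the probability that the root lies in a finite solution in neither of the two coupled trees. It satisfies
$$1-2\varphi+Q=e^{-2\omega+y},\qquad y=\theta k\gamma_{\rm s}Q^{k-1}.$$
Since $b<1$, this equation has a unique, smooth solution $Q_\theta\le\varphi$, along which $y$ runs from $0$ to $\omega$. Integration by parts gives
$$\gamma_{\rm s}\int_0^1Q_\theta^k\,d\theta=\gamma_{\rm s}\varphi^k-\int_0^\omega ye^{y-2\omega}dy=\gamma_{\rm s}\varphi^k-(1-\varphi)(\omega-\varphi).$$
The limiting variance is thus (2). It is positive because $Q_\theta\ge\varphi^2$ and $\gamma_{\rm s}<1$.

*Convergence.* An increment of $Y$ over $n$ steps has bounded differences in $n+O(MW)$ independent sites. By Burkholder's inequality, its centered $j$-th moment is $O((n+MW)^{j/2})$ for every fixed $j$. Cut the line into blocks of length $W^{3/2}$, separated by gaps of length $CMW$. The block sums are i.i.d. and satisfy Lyapunov's condition. By the moment bound, the gaps and the oscillations inside blocks contribute $o(W)$. The invariance principle for triangular arrays completes the proof. ∎

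## Appendix B: Variational calculations

### 1. Entropy of a box

We need a version of the pinning lemma of [19, 12]. Given laws $\nu_1,\dots,\nu_Q$ on the variables, a *round* pins $j$ independent samples from each law.

**Lemma B1.** *Apply to any linear system a number of rounds chosen uniformly in $\{0,\dots,T-1\}$. Then draw at most $j$ fresh independent variables, each from one of the $\nu_i$. With probability at least $1-j/T$, the unfrozen ones are linearly independent on $Z$.*

*Proof.* Otherwise, some fresh variable is unfrozen but becomes frozen when its predecessors are pinned. The predecessors can be regarded as part of the next round. So for each fresh variable, this has probability at most the expected gain of $\nu_i(\text{frozen set})$ in one round. These gains telescope, and their average is at most $1/T$. ∎

In the *Poisson version* of the model, each site carries ${\rm Poisson}(\gamma)$ rows with independent uniform entries in $B_a$.

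**Proposition B2.** *Consider a system of length $\lambda W$, with $1\le\lambda\le10M$ and free or fixed ends. Allow a piecewise constant density $\gamma\in[\frac12,1]$ with boundedly many pieces, and pins at rate $h\le1$. In either version of the model, uniformly,*
$$\frac{\mathbb E\dim Z}W=\sup_yA(y)+o(1),\qquad A(y)=\int_{-1/2}^{\lambda+1/2}e^{-h-J*y}-\int_0^\lambda g_\gamma(y).$$
*Here $y:[0,\lambda]\to[0,k]$ is extended by $0$ beyond a free end and by $\infty$ beyond a fixed end.*

This is a rigorous form of the replica formula of [5]. The proof uses interpolation [21] and the Aizenman–Sims–Starr scheme [20], which was applied to ranks in [12].

*Proof.* Split the line into $Q=O(\log^6W)$ cells of $n=\lceil W/\log^4W\rceil$ points. In the *cell model*, cell $a$ carries ${\rm Poisson}(n\gamma_a)$ rows. Each entry picks a cell $i$ from the uniform law $J_{ai}$ on the cells in range, and then a uniform variable in that cell. Cell $i$ has pinning rate $h_i=h$, or $h_i=\infty$ at a fixed end.

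Both versions of the model can be coupled to the cell model by changing $O(\lambda n+Q\sqrt n)=o(W)$ equations on average. This coupling works for arbitrary boundary conditions. Define
$$\mathcal A(u)=\sum_ie^{-h_i-\omega_i}-\sum_a\gamma_a[1-ku_a^{k-1}+(k-1)u_a^k],\qquad\omega_i=k\sum_a\gamma_aJ_{ai}u_a^{k-1}.$$
Since $g_\gamma$ is convex, averaging $y$ over cells shows that $n\sup\mathcal A=W\sup A+o(W)$. It remains to compare the cell model with $n\sup\mathcal A$.

*Lower bound.* At time $\theta\in[0,1]$, let cell $a$ carry rows at rate $\theta n\gamma_a$, and extra pins drawn from its range at rate $(1-\theta)nk\gamma_au_a^{k-1}$. A fresh row is implied by the system with probability at least $f_a^k$, and $f_a^k\ge ku_a^{k-1}f_a-(k-1)u_a^k$. Hence
$$\frac d{d\theta}\mathbb E\dim Z\ge-n\sum_a\gamma_a[1-ku_a^{k-1}+(k-1)u_a^k].$$
At $\theta=0$ the mean dimension is $n\sum_ie^{-h_i-\omega_i}$. So $\mathbb E\dim Z\ge n\mathcal A(u)$ for all $u\ge0$.

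*Upper bound.* Add the pins of Lemma B1 for the uniform laws on cells, with $T=\lceil\sqrt W\rceil$ and $j=\lceil\log^7W\rceil$. Compare cell sizes $n'$ and $n'+1$ through a common base system. It has cell size $n'$, row rates $(n'+1)\gamma_a(n'/(n'+1))^k$, and frozen fractions $f_a$.

The smaller model adds rows to the base at rates $(k-1)\gamma_a$. By Lemma B1, the mean dimension changes by $-(k-1)\sum_a\gamma_a(1-f_a^k)$.

The larger model adds one variable to each cell $i$, with its pins and with rows through it at rates $k\gamma_aJ_{ai}$. By Lemma B1, each new row with an unfrozen old entry costs one dimension. The new variable contributes one dimension, unless it is pinned or has a row whose old entries are all frozen. The mean change is $\sum_ie^{-h_i-\omega_i}-k\sum_a\gamma_a(1-f_a^{k-1})$, with $\omega_i$ evaluated at $u=f$.

The difference of the two changes is $\mathbb E\mathcal A(f)\le\sup\mathcal A$. The errors come from Lemma B1, from auxiliary pins that fall on new variables, and from $O(1/n')$ corrections to the rates, including rows with two new entries. They are at most $(1/T+T/n')\log^CW$ per step. Summed over $n'<n$ they give $o(W)$, and so does removing the auxiliary pins. ∎

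In the original model, Azuma's inequality makes this estimate hold w.o.p. for $\dim Z$ itself.

### 2. Surface terms

Take $\gamma=\gamma_{\rm s}$ and $h=0$, and let $y_\pm$ be the values of $y$ beyond the two ends. Then
$$A(y)=(1-\gamma_{\rm s})\lambda+\tfrac12(e^{-y_-}+e^{-y_+})-\mathcal E(y).$$
The functional $\mathcal E$ has two properties that we use repeatedly.

**(a)** $\mathcal E(y\vee\omega)+\mathcal E(y\wedge\omega)\le\mathcal E(y)$. Indeed the local terms are additive, $e^{-J*y}$ is convex in $J*y$, and $\mathcal E(\omega)=0$.

**(b)** If $y$ is finite and $J*y$ takes a value at distance $\delta$ from $\{0,\omega\}$, then $\mathcal E(y)\ge c(\delta)>0$. To see this, write $\mathcal E=\int[J*(V(y)+e^{-y})-e^{-J*y}]$. The integrand is a continuous non-negative function of the law of $y$ on a unit window. It vanishes only on the point masses at $0$ and $\omega$. The claim follows by compactness, since $J*y$ is $k$-Lipschitz.

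Property (b) gives $\sigma>0$. As $\lambda\to\infty$, the infimum of $\mathcal E$ behaves as follows.

- For two free ends it is $0$.
- For one fixed and one free end it tends to $\tau+\sigma$. The lower bound is (a). The upper bound follows by gluing two profiles along a unit interval on which $y=\omega$.
- For two fixed ends it tends to $2\tau$. Gluing again gives the upper bound. For the lower bound, (a) lets us assume $y\ge\omega$. Since $\int V(y)$ is bounded, some unit interval has $\int|y-\omega|=o(1)$. Set $y=\omega$ there, at cost $o(1)$, and split the profile.

By (3), for $K\le\lambda\le10D$ we therefore have, w.o.p.,
$$\frac{\dim Z}W-(1-\gamma)\lambda=\begin{cases}1&\text{free, free,}\\ \frac12-\tau-\sigma&\text{free, fixed,}\\ -2\tau&\text{fixed, fixed,}\end{cases} \tag{B1}$$
up to an error that vanishes as $W,K\to\infty$.

**Lemma B3.** *Let $z<z'\le z+3DW$ be cuts at distance at least $DW/2$ from the left end. For any left boundary condition, w.o.p.,*
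$$|X(z)|\le\sigma+o(1),\qquad X(z')-X(z)=o(1).$$
*If in addition $z$ is within $3DW$ of a fixed left end, then $X(z)=\sigma+o(1)$. For a free left end, $X(z)=-\sigma+o(1)$.*

*Proof.* The last two claims follow from (B1), since $p(z)$ is a difference of two dimensions. For the others, condition on the rows to the left of $z-DW/2$. The quantity $p(z)$ is monotone in the induced boundary condition, which gives the first bound.

The increments of $\dim Z$ between $z$ and $z'$ are also monotone in this condition. With a free right end this is because extra equations can only help a new row to be dependent. With a fixed right end the increment is $\sum\tilde c_a$. By (B1), both increments equal $(1-\gamma)(z'-z)+o(W)$ for the two extreme conditions, and hence for all conditions. ∎

### 3. Only two phases occur

Let $E^\pm$ be the restrictions to $S_z$ of the solution spaces on the two sides of a cut $z$. Let $Z^{(m)}\subset Z$ be the solution space on $(z-mW,z+mW]$ with fixed ends. Define
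$$d(z)=2R-\dim(E^-+E^+),\qquad e(z)=\dim(E^-\cap E^+)-\dim Z^{(m)}|_{S_z}.$$

The number $d(z)$ is the dimension of the space of partial sums, up to $z$, of dependencies. A dependency with no row in $(z,z+W]$ has zero partial sum. So $d(z)$ is at most the number of redundant rows in that interval. The number $e(z)$ is the codimension in $Z$ of the solutions that agree on $S_z$ with an element of $Z^{(m)}$.

By (B1), $\dim Z^{(m)}|_{S_z}/W$ is close to $-2\tau+4\tau=2\tau$. Hence, w.o.p.,
$$\frac{d(z)-e(z)}W=X^-(z)+X^+(z), \tag{B2}$$
up to an error that vanishes as $W,m\to\infty$.

**Lemma B4.** *For every $\varepsilon>0$ and all large $m$, there is $K$ with the following property. A system of length $KW$, with arbitrary boundary conditions, w.o.p. has a cut $z$ at distance at least $mW$ from its ends such that $\min(d(z),e(z))\le\varepsilon W$.*

*Proof.* Both $d$ and $e$ are signed sums of dimensions of a few subsystems. They concentrate, and their means change by $o(W)$ if we pass to the Poisson version and add $o(W)$ pins. So it suffices to find a cut with $\mathbb E\min(d,e)\le\varepsilon W/2$ in that setting.

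Let $\psi_a$ be the probability that a fresh row at $a$ is implied by the system. Apply Lemma B1 with the uniform law, $j=k$ and $T=\lceil\sqrt W\rceil$. Since $K$ is fixed, $\psi_a-f_a^k\ge0$ then has mean $o(1)$.

The mean of $\dim Z$ is a convex function of the Poisson rates of the possible rows and pins. Indeed, its mixed second derivative in the rates of $r$ and $r'$ is the probability that they define the same nonzero functional on $Z$. This kernel is positive semidefinite.

Now lower $\gamma$ by $\eta$ and add pins at rate $\eta\varphi^{k-1}$. By convexity, the mean dimension grows by at least
$$\eta\sum_a\mathbb E\big[1-\psi_a-\varphi^{k-1}(1-f_a)\big]-O(W).$$
Before the change it is at least $(1-\gamma)KW-O(W)$. After the change it is at most $KW\max_u\Phi(\gamma-\eta,\eta\varphi^{k-1};u)+O(W)$, by Proposition B2 and Jensen's inequality. At both maximizers $0$ and $\varphi$, the $\eta$-derivative of $\Phi$ equals $1-\varphi^{k-1}$. Comparing the two bounds gives
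$$\frac1{KW}\sum_a\mathbb E\big[f_a(\varphi^{k-1}-f_a^{k-1})\big]\le o_\eta(1)+O\Big(\frac1{\eta K}\Big)+o(1).$$

Away from the ends, $f_a\le\varphi_t+o(1)$ in probability. So for large $K$, outside a small expected fraction of sites, $f_a$ is close to $0$ or to $\varphi$. Also $|f_{a+1}-f_a|\le1/W$. Given $m$, we can therefore choose $K$ and $z$ so that, with probability close to one, the $f_a$ with $|a-z|\le mW$ are either all close to $0$ or all close to $\varphi$.

On the first event $d(z)/W$ has small mean. Indeed, adding an implied row does not change $Z$. So by the Mecke formula, the mean number of redundant rows in $(z,z+W]$ on this event is $\gamma\sum_a\mathbb E[\psi_a;\text{event}]$.

On the second event, only a small multiple of $W$ variables of $F_t$ within $mW$ of $z$ are unfrozen, provided $t$ is large. Require a solution to vanish on these. Require it also to vanish on the variables of $S_z$ that start a path of $m-2$ steps avoiding $F_t$. By (A1), these number at most $(b^{m-2}+o(1))W$ on average. The components of such a solution that meet $S_z$ extend fewer than $m-2$ steps from it, so their sum lies in $Z^{(m)}$. Thus $e(z)$ is at most the number of conditions imposed. Choose $m$, then $t$, then $K$ large. ∎

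### 4. Proof of Proposition 3

Call the system $H$ and let $I=(z-W,z+W]$. Couple systems $H_-\subset H\subset H_+$ that agree outside $I$ and have densities $\gamma-\eta$, $\gamma$, $\gamma+\eta$ in $I$. We choose $\eta\ll\varepsilon$, then $\varepsilon'\ll\eta$, then $m$ and $K$ large.

Apply Lemma B4, with accuracy $\varepsilon'$, to a stretch on each side of $I$. In each of $H_\pm$ we obtain cuts $z'<z<z''$ with $\min(d,e)\le\varepsilon'W$. By Lemma B3, the sum of the two fields at these cuts differs by $O(\eta)$ from its value at $z$ in $H$. So (B2) tells us which of $d$ and $e$ is the small one.

*Case 1.* Here $d(z'),d(z'')\le\varepsilon'W$ in $H_+$. A dependency with zero partial sums at both cuts restricts to a dependency of the rows between them. Hence
$$N(H_+)-N(H)\le2\varepsilon'W+N_0,$$
where $N_0$ refers to the rows of $H_+$ in $(z',z'']$, with free ends.

At fixed $y$ we have $\partial_\gamma g_\gamma=1-u^k$. Writing $I$ also for the rescaled interval, Proposition B2 gives
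$$N_0/W=\sup_y\Big[\eta\int_Iu^k-\mathcal E(y)\Big]+O(\eta^2)+o(1).$$
Only profiles with $\mathcal E(y)=O(\eta)$ compete. By (b), they have $\sup J*y=o_\eta(1)$. So $N(H_+)-N(H)\le\delta'\eta W$, with $\delta'$ as small as we like.

Pass from $H_+$ to $H$ by deleting about $2\eta W$ rows of $I$, one at a time in random order. Deleting a redundant row lowers $N$, and a row that is redundant in $H$ is redundant at every step. By Azuma's inequality, $H$ has w.o.p. $O(\delta')W$ redundant rows in $I$.

Next pass from $H$ to $H_+$ by adding rows at random empty sites. These sites are equidistributed in $I$ w.o.p. A row added at $a$ raises $N$ with probability at least $f_a(H)^k-o(1)$. So the average of $f_a^k$ over $I$ is $O(\delta')$, and $f_z\le\delta$ by the Lipschitz bound on $f_a$.

*Case 2.* Here $e(z'),e(z'')\le\varepsilon'W$ in $H_-$. On a subspace of codimension at most $2\varepsilon'W$, a solution of $H_-$ can be made to vanish on $S_{z'}\cup S_{z''}$ by subtracting local solutions, without changing it on the ranges of the sites in $I$. Hence $\dim Z(H_-)-\dim Z(H)$ exceeds by at most $2\varepsilon'W$ the same difference for $(z',z'']$ with fixed ends.

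By Proposition B2, the latter difference is at most $W[\eta\int_I(1-u^k)+O(\eta^2)+o(1)]$, for a profile with $\mathcal E(y)\le\inf\mathcal E+O(\eta)$. By (a), $\mathcal E(y\wedge\omega)=O(\eta)$. By (b), $\int_Iu^k\ge2\varphi^k-o_\eta(1)$. Thus at least a fraction $\varphi^k-\delta'$ of the rows added to $H_-$ were implied when they were added. Azuma's inequality shows that, w.o.p., the average of $\psi_a(H)$ over $I$ is at least $\varphi^k-2\delta'$.

For each variable outside $F_t$, choose a solution of weight at most $t$ through it. An implied row containing that variable must meet this solution twice. So, up to probability $O(t/W)$, implied rows lie inside $F_t$, and $\psi_a\le\varphi_t^k+o(1)$. Since $|\psi_{a+1}-\psi_a|\le k/W$, it follows that $\psi_z$ is arbitrarily close to $\varphi^k$ for small $\delta'$ and large $t$.

Suppose that a solution has $\beta W$ ones in $F_t\cap B_z$. Implied rows are orthogonal to it, so
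$$\psi_z\le\tfrac12\big[\varphi_t^k+(\varphi_t-2\beta)^k\big]+o(1).$$
Therefore $\beta$ is close to $0$, or else $k$ is even and $\beta$ is close to $\varphi_t$.

The solutions of the first kind form a subspace $Z^\circ$ of index at most two. A uniform element of $Z^\circ$ covers half of the support of $Z^\circ$ on average. So $Z^\circ$ vanishes identically on nearly all of $F_t\cap B_z$, and we take this set as $P_z$. If $Z\ne Z^\circ$, we also discard the few variables where one chosen solution outside $Z^\circ$ vanishes. For odd $k$ we have $Z=Z^\circ$, which gives $|f_z-\varphi|\le\delta$. ∎

## Appendix C: Reflection of the transfer recursion

In this Appendix $z\ge2DW$, and $\varepsilon>0$ is fixed.

### 1. The lower wall

**Lemma C1.** $\ \mathbb P(\tilde c_z>c_z,\ X(z)\ge-\sigma+\varepsilon)\le Ce^{-cD}$.

*Proof.* If $\tilde c_z>c_z$, there is a solution $x$ with rightmost variable $z-R$. The component of that variable has at least $n=\lceil D/2\rceil$ variables, since otherwise it would be a small solution. So the factor graph contains a tree, rooted at $z-R$, with $n$ variables on which $x=1$.

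Extend the system to $z+2DW$ and fix its right end. For a set $S$ of at most $n$ variables, let $H_S$ be this system with the rows meeting $S$ deleted. Call $H_S$ *good* if, for all $a\in[z-DW,z+W]$, the set $P_a$ of Proposition 3 exists and $B_a$ contains $(1-\gamma+o(1))W$ empty sites.

On $\{X(z)\ge-\sigma+\varepsilon\}$, Lemma B3 gives $X^-(a)+X^+(a)\ge\varepsilon-o(1)$ for these $a$. W.o.p. the deletion changes the fields by $o(1)$. The law of $H_S$ has density at most $e^{Cn}$ with respect to the original law, and there are at most $W^{2D}$ relevant sets $S$. So on this event, w.o.p., every $H_S$ is good.

The vector $x$ solves $H_S$ and vanishes on $P_{z+W}$. Consecutive sets $P_a$ intersect, so $x$ vanishes on all of them. If $x=1$ on $S$, then no site $a$ can carry a row made of one variable of $S$ and $k-1$ variables of $P_a\setminus S$.

Condition on a good $H_S$ and on the rows of a tree spanning $S$. The other empty sites of $H_S$ are independent. Each carries a given row that meets $S$ with probability $(1+o(1))\gamma/[(1-\gamma)\binom Wk]$. So the forbidden rows are all absent with probability at most $q^{|S|}$, where
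$$q=\exp[-k\gamma(\varphi-\delta)^{k-1}+o(1)].$$
By (1), $k(k-1)\gamma q\le b'<1$ for small $\delta$.

We now count as in the tree-graph bound of [22]. Mark an ordered $j$-tuple of variables in the tree, and keep only the paths from the root to the marks. The event of the lemma produces $n^j$ marked trees, each without forbidden rows.

Build a marked tree path by path. Let the $i$-th path add $n_i\ge0$ variables, and put $n'=1+\sum n_i$. Each path starts at one of at most $2n'$ earlier nodes, and contributes a factor at most $Cb'^{\,n_i}$. The expected number of marked trees with good $H_S$ and no forbidden row is thus at most
$$\sum_{n_1,\dots,n_j\ge0}(Cn')^j\,b'^{\,n'-1}\le(C'j)^j,$$
where we used $n'^{\,j}\le(Cj)^jb'^{-n'/2}$. Markov's inequality with $j=\lfloor n/(eC')\rfloor$ finishes the proof. ∎

### 2. The upper wall

**Lemma C2.** $\ \mathbb E[N(z)-N(z-W);\ X(z)\le\sigma-\varepsilon]\le DW(0.9)^{D-1}+O(W^{-1/3})$.

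*Proof.* Let $n_j$ be the number of redundant rows of the system on $(0,z]$ in the block $(z-jW,z-(j-1)W]$. Then $N(z)-N(z-W)\le n_1$.

Extend the system to $z+2DW$ with a free right end. This can only create more redundant rows. On $\{X(z)\le\sigma-\varepsilon\}$, Lemma B3 and Proposition 3 give $n_j\le\delta W$ for all $j\le D$, w.o.p.

If $n_i>(n_1+\dots+n_i)/10$ for all $i\le D$, then $n_1\le(0.9)^{D-1}DW$. Otherwise, suppose $n_1>0$, let $i$ be the first index where this inequality fails, and put $n=n_1+\dots+n_i$. We then have $n$ rows such that every variable of a row in a block $j<i$ occurs in at least two of them. Given $n$, there are at most $2^n$ possible sequences $(n_1,\dots,n_i)$.

Let $m_j$ be the sum of the $n_l$ with $l\le i$ and $|l-j|\le2$. Fix the sites of the rows and reveal their entries one by one. A variable that occurs $r\ge2$ times accounts for $r-1\ge r/2$ repeated entries. Each of these repeats has conditional probability at most $Cm_j/W$, for any block $j$ in which the variable occurs. Summing over the $2^{kn}$ patterns of repeats, the probability of the configuration is at most
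$$2^{kn}\prod_{j<i}(Cm_j/W)^{3n_j/2}.$$

There are at most $\prod_{j\le i}(eW/n_j)^{n_j}$ choices of sites, and $\prod_j(m_j/n_j)^{n_j}\le e^{5n}$. Put $\kappa=\min(5\delta,n/W)$. The expected number of configurations with $n$ rows is then at most
$$C^n\Big(\frac W{n_i}\Big)^{n_i}\prod_{j<i}\Big(\frac{m_j}W\Big)^{n_j/2}\le(C')^n\kappa^{-n/10}\kappa^{9n/20}\le(C'\kappa^{1/3})^n .$$
For small $\delta$, we have $\sum_nn(C'\kappa^{1/3})^n=O(W^{-1/3})$. ∎

### 3. Proof of Theorem 1

Take $\gamma_R$ from Lemma A2 and $D=\lceil\log^2\ell\rceil$, so that (3) holds. Let $z_0=2DW=o(\ell W)$, and consider $z_0\le z\le x_0\ell W$ for a fixed $x_0$. By Lemma B3, $X(z_0)=\xi_0+o(1)$, and $|X|\le\sigma+o(1)$ throughout.

The event $c_a>\tilde c_a$ requires a small solution that reaches the left end. For $a>z_0$ it has probability $O(e^{-cD})$, by Lemma A1. Note that $\ell De^{-cD}\to0$ for every $c>0$. Put $U(z)=\sum_{z_0<a\le z}(\tilde c_a-c_a)^+$. Summing (4) gives, uniformly and in probability,
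$$X(z)=\xi_0+\frac{Y(z)+U(z)-[N(z)-N(z_0)]}W+o(1). \tag{C1}$$

By Lemma A2, $Y(\lfloor x\ell W\rfloor)/W$ converges to $\mu x+s\sqrt\rho\,\mathsf B_x$. By Lemma C1, the total growth of $U$ while $X\ge-\sigma+\varepsilon$ is $o(W)$. By Lemmas C2 and B3, the total growth of $N$ while $X\le\sigma-\varepsilon$ is $o(W)$. Here we used that there are only $O(\ell)=O(W)$ blocks.

Let $\hat X$ be the two-sided Skorokhod reflection of $\xi_0+Y/W$ in $[-\sigma,\sigma]$. Consider an interval on which $X-\hat X>2\varepsilon$. There $X\ge-\sigma+\varepsilon$ and $\hat X<\sigma$. So $U$ grows by $o(W)$ and $\hat X$ is not pushed down. By (C1), $X-\hat X$ grows by at most $o(1)$ on this interval. The symmetric argument, with $N$ in place of $U$, bounds $\hat X-X$. Since $\varepsilon$ is arbitrary, $\sup|X-\hat X|\to0$ in probability. Continuity of the reflection map [18, Ch. 2] gives the convergence of $X$ to $\xi$.

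For a free left end, $N(z_0)=o(W)$ by (B1). Hence $(U-N)/W$ converges to $\mathcal U-\mathcal N$. Split $[0,x_0]$ into finitely many intervals, on each of which the limit path stays away from one wall. On each interval one of $U/W$ and $N/W$ is asymptotically constant, so the increments of the other converge. Thus $N/W$ converges to $\mathcal N$. ∎
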